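# A rigid body in a compressible fluid with Navier slip: weak solutions by delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the existence theorem of Nečasová, Ramaswamy, Roy and Schlömerkemper for a rigid body in a viscous isentropic gas, with Navier-slip conditions on the body and on the container. The approximations are ordinary no-slip solutions in a fixed ball, driven by a force computed from their own past. A single compactness argument for the density then gives the theorem for every $\gamma>3/2$.

## 1. Introduction

Consider a container $\Omega\subset\mathbb R^3$ holding a gas and a rigid body with initial position $S_0\Subset\Omega$. Both $\Omega$ and $S_0$ are bounded domains of class $C^2$. The body has initial density $\rho_{S_0}$ and centre of mass $0$. At time $t$ it occupies $S(t)=X(t)S_0$, where $X(t)y=h(t)+O(t)y$ and $O(t)\in SO(3)$. Its density is $\rho_S=\rho_{S_0}\circ X^{-1}$, and its velocity $u_S=h'+\omega\times(x-h)$ belongs to the space $\mathcal R$ of rigid fields.

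The gas fills $F(t)=\Omega\setminus\overline{S(t)}$, whose outer normal is $\nu$. For a field $\varphi$ and $\Phi\in\mathcal R$, let $[\varphi,\Phi]$ denote $\varphi-\Phi$ on $\partial S(t)$ and $\varphi$ on $\partial\Omega$. The system is

$$
\begin{aligned}
\partial_t\rho_F+\operatorname{div}(\rho_Fu_F)&=0,\\
\partial_t(\rho_Fu_F)+\operatorname{div}(\rho_Fu_F\otimes u_F)+\nabla p(\rho_F)&=\operatorname{div}\mathbb T(u_F)+\rho_Fg_F
\end{aligned}
\qquad\text{in }F(t),\tag{1.1}
$$

$$
\frac d{dt}\int\rho_Su_S\cdot\Phi=\int\rho_Sg_S\cdot\Phi-\int_{\partial S(t)}\big(\mathbb T(u_F)-p(\rho_F)\mathbb I\big)\nu\cdot\Phi\qquad(\Phi\in\mathcal R),\tag{1.2}
$$

$$
[u_F,u_S]\cdot\nu=0,\qquad\big(\mathbb T(u_F)\nu+\alpha[u_F,u_S]\big)\times\nu=0\qquad\text{on }\partial F(t),\tag{1.3}
$$

$$
\rho_F(0)=\rho_{F_0},\quad(\rho_Fu_F)(0)=q_{F_0},\quad X(0)=\mathrm{id},\quad u_S(0)=u_{S_0}.\tag{1.4}
$$

Here $p(\varrho)=a\varrho^\gamma$ and $\mathbb T(v)=2\mu\mathbb D(v)+\lambda\operatorname{div}v\,\mathbb I$, where $\mathbb D$ is the symmetric gradient. The constants satisfy $a,\alpha,\mu>0$, $3\lambda+2\mu\ge0$ and $\gamma>3/2$.

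### 1.1. Weak formulation

A pair $(\phi_F,\phi_S)$ is *admissible* if $\phi_F:[0,T]\times\overline\Omega\to\mathbb R^3$ and $\phi_S:[0,T]\to\mathcal R$ are Lipschitz, vanish at $t=T$, and satisfy $[\phi_F,\phi_S]\cdot\nu=0$. Put

$$
E(\rho,q)=\int\Big(\frac{|q|^2}{2\rho}+\frac{a\rho^\gamma}{\gamma-1}\Big),
$$

where $|q|^2/\rho$ is $0$ if $\rho=q=0$ and $+\infty$ if $\rho=0\ne q$. This functional is convex and lower semicontinuous. The total energy and the work of the forces are

$$
\mathcal E(t)=E(\rho_F,\rho_Fu_F)+\frac12\int\rho_S|u_S|^2,\qquad
W(t)=\int_0^t\!\!\int(\rho_Fg_F\cdot u_F+\rho_Sg_S\cdot u_S).
$$

We write $\mathcal E_0$ for the energy of the data, and $b^*(\varrho)=\varrho b'(\varrho)-b(\varrho)$.

**Definition 1.1.** A triple $(X,\rho_F,u_F)$ is a *finite energy weak solution* on $[0,T)$ if it has the following properties.

- $X$ is a Lipschitz rigid motion with $X(0)=\mathrm{id}$ and $S(t)\Subset\Omega$.
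- $0\le\rho_F\in L^\infty(0,T;L^\gamma(\Omega))$ vanishes on $S(t)$, and $\rho_F|u_F|^2\in L^\infty(0,T;L^1(\Omega))$.
- $u_F\in L^2(0,T;H^1(\Omega))$ and $[u_F,u_S]\cdot\nu=0$ on $\partial F(t)$.
- The continuity equation holds in $\mathcal D'([0,T)\times\Omega)$ with datum $\rho_{F_0}$. So does
$$
\partial_tb(\rho_F)+\operatorname{div}(b(\rho_F)u_F)+b^*(\rho_F)\operatorname{div}u_F=0,\tag{1.5}
$$
whenever its terms are locally integrable and $b\in C([0,\infty))\cap C^1((0,\infty))$ satisfies
$$
|b'(\varrho)|\le c\varrho^{-\kappa_0}\ \ (\varrho\le1),\qquad|b'(\varrho)|\le c\varrho^{\kappa_1}\ \ (\varrho\ge1),\qquad\kappa_0<1,\ \kappa_1>-1.\tag{1.6}
$$
- For every admissible pair,
$$
\begin{aligned}
&\int_0^T\!\!\int_{F(t)}\Big(\rho_Fu_F\cdot\partial_t\phi_F+\big(\rho_Fu_F\otimes u_F+p(\rho_F)\mathbb I-\mathbb T(u_F)\big):\nabla\phi_F+\rho_Fg_F\cdot\phi_F\Big)\\
&\quad+\int_0^T\!\!\int\rho_S(u_S\cdot\partial_t\phi_S+g_S\cdot\phi_S)+\int q_{F_0}\cdot\phi_F(0)+\int\rho_{S_0}u_{S_0}\cdot\phi_S(0)\\
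&=\alpha\int_0^T\!\!\int_{\partial F(t)}[u_F,u_S]\cdot[\phi_F,\phi_S].
\end{aligned}\tag{1.7}
$$
- For almost every $t$,
$$
\mathcal E(t)+\int_0^t\!\!\int_F\mathbb T(u_F):\nabla u_F+\alpha\int_0^t\!\!\int_{\partial F}|[u_F,u_S]|^2\le\mathcal E_0+W(t).\tag{1.8}
$$

**Remark 1.2.** Gluing the fluid and solid fields gives a solution in the sense of [19]. The transport equations required there for $\mathbf 1_S$ and $\rho_S$ follow from the rigid motion. The friction terms agree because the relative fields are tangential, and our test pairs include the smooth ones used there.

In (1.5) we have restored a factor $\rho_F$ that is missing in the arXiv version of [19]. Since (1.6) allows arbitrary powers, (1.5) has a meaning only when its terms are integrable, and we prove it in all such cases. Integrability is automatic if $1+\kappa_1\le\gamma/2$. The proof in [19] treats $1+\kappa_1\le(5\gamma-3)/6$ through a global higher integrability of the density. That estimate is not part of the theorem, and we neither use nor prove it.

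### 1.2. Discussion and main result

Under no-slip conditions, weak solutions were constructed by Desjardins and Esteban [5] and by Feireisl [8]. With slip, the velocity jumps across $\partial S(t)$, so gas and body no longer share one $H^1$ field. Gérard-Varet and Hillairet [12] and Chemetov and Nečasová [3] overcame this for incompressible fluids.

The compressible case is due to Nečasová, Ramaswamy, Roy and Schlömerkemper [19], whose paper remains the reference for existence in recent work [1]. Their proof solves a Galerkin system by Schauder's theorem and then takes three successive limits. Two of these require the Lions–Feireisl compactness theory for the density.

We start instead from the classical existence theorem in a fixed ball and steer its solutions with an external force.

- The force depends only on the past, so the approximations are built step by step. We need no Galerkin scheme, fixed point, artificial diffusion, artificial pressure or smoothing of the data.
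- One part of the force cancels the viscous stress inside the solid, and another produces the friction. An exponential filter stops the delay from generating energy.
- A third part limits the normal velocity at depth $d$ in the solid to $d/\delta$. This keeps the gas out, by Gronwall's lemma. As $\delta\to0$ it becomes invisible to Lipschitz test functions, which therefore need no divergence correction.
- Away from the solid the approximations solve (1.1) exactly, and strong convergence of the density is proved only once.

Several ideas are borrowed. Filling the solid with vacuum, penalizing the normal velocity and removing the fictitious viscosity come from Feireisl, Kreml, Nečasová, Neustupa and Stebel [10], who treat prescribed motions. That method was combined with time splitting for elastic shells in [17, 18]. Imitating a wall by a feedback force is a numerical device of Goldstein, Handler and Sirovich [13]. Test functions are moved with the body as in [12]. The pressure near the boundary is controlled in the spirit of [2, 15], and Step 3 of Section 5 is Feireisl's argument [7]. To our knowledge, the reduction to the fixed-domain theorem by a delayed force and the depth-dependent penalty are new.

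**Theorem 1.3.** *Let $\operatorname{dist}(S_0,\partial\Omega)>2\sigma>0$, and let $g_F,g_S$ be bounded and measurable. Suppose that $\rho_{F_0}\ge0$ and $q_{F_0}$ vanish outside $F(0)$ and satisfy $E(\rho_{F_0},q_{F_0})<\infty$. Suppose that $\rho_{S_0}\in L^\infty(S_0)$ is positive almost everywhere and that $u_{S_0}\in\mathcal R$.*

*Then (1.1)–(1.4) has a finite energy weak solution on $[0,T)$, where $T>0$ depends only on the initial data, the forces and $\operatorname{dist}(S_0,\partial\Omega)$. Moreover,*
$$
\operatorname{dist}(S(t),\partial\Omega)\ge\frac{3\sigma}2\qquad(0\le t\le T).
$$

Section 2 describes the approximate problem, and Section 3 collects the tools. The approximate solutions are constructed in Section 4. The theorem is proved in Section 5.

## 2. Approximate solutions

Put $D=\operatorname{dist}(S_0,\partial\Omega)$ and fix an open ball $B$ containing the $D$-neighbourhood of $\Omega$. The data and all functions on $B$ are extended by zero. We abbreviate $L^q(0,T;Z)$ to $L^qZ$.

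We treat the exterior of $\Omega$ as a second solid, at rest. Let $\Sigma(t)=\mathbb R^3\setminus\overline{F(t)}$, and let $d(t,\cdot)$ be the signed distance to $\partial F(t)$, positive in $\Sigma(t)$. Set

$$
d_0=d(0,\cdot),\quad\Gamma=\partial F(0),\quad N=\{|d_0|<2r\},\quad L=\{0<d_0<r\},\quad\nu_0=\nabla d_0.
$$

Here $r<D/16$ is so small that $N$ is a tubular neighbourhood of $\Gamma$ and $d_0\in C^2(\overline N)$.

The sign $\flat$ denotes passage to the frame of the body. It sends a scalar $f$ to $f\circ X$, a vector $v$ to $O^\top v\circ X$, and a matrix $A$ to $O^\top(A\circ X)O$. Define the *relative field* on $N$ by

$$
R(\varphi,\Phi)=\varphi\ \text{ near }\partial\Omega,\qquad R(\varphi,\Phi)=(\varphi-\Phi)^\flat\ \text{ near }\partial S_0.
$$

We also use

$$
e(v)=\sqrt{2\mu}\,\big(\mathbb D(v)-\tfrac13\operatorname{div}v\,\mathbb I\big)+\tfrac13\sqrt{3\lambda+2\mu}\,\operatorname{div}v\,\mathbb I.
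$$

Then $\mathbb T(v):\nabla\varphi=e(v):e(\varphi)$ and $e(v^\flat)=e(v)^\flat$. Integration by parts gives

$$
\int_{\mathbb R^3}|e(v)|^2\ge\mu\int_{\mathbb R^3}|\nabla v|^2\qquad(v\in H^1(\mathbb R^3)).\tag{2.1}
$$

**The filter.** Take $0<\delta\le\frac12$ and $0<\varepsilon\le\delta^4$, with $\tau=\varepsilon^3<r/4$. Let $J$ be spatial mollification with radius $\tau$. Extending functions by zero to negative times, define

$$
Kv(t)=\int_\tau^\infty\varepsilon^{-1}e^{-s/\varepsilon}Jv(t-s)\,ds.\tag{2.2}
$$

For each $t$, this is a contraction on $L^2((0,t)\times\mathbb R^3)$. Both $K$ and its adjoint tend strongly to the identity as $\varepsilon\to0$.

**The friction and the penalty.** On $\mathcal H=L^2(\Gamma)\times L^2(L)$ consider the convex functional

$$
\Psi(z)=\frac\alpha2\int_\Gamma|z|^2+\frac1{2\varepsilon}\int_L\Big(|z\cdot\nu_0|-\frac{d_0}\delta\Big)_+^2.
$$

An $H^1$ field defines an element of $\mathcal H$ by trace and restriction. With $\Lambda=\varepsilon^{-1}(|z\cdot\nu_0|-d_0/\delta)_+$, we have

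$$
\langle\Psi'(z),v\rangle=\alpha\int_\Gamma z\cdot v+\int_L\Lambda\operatorname{sgn}(z\cdot\nu_0)\,v\cdot\nu_0.\tag{2.3}
$$

**The approximate problem.** Given $X$ and $u\in L^2H_0^1(B)$, put

$$
w=R(u,u_S),\qquad z=Kw,\qquad Y=(\mathbf 1_\Sigma e(u))^\flat,\qquad\chi=\min\{1,\operatorname{dist}(\cdot,F(t))/\delta\}^\flat,
$$

and define $G$ by $G^\flat=(1-\delta)\chi KY$. We look for $(X,\rho,u)$ with the data (1.4) and two properties.

First, $(\rho,u)$ is a no-slip solution in $B$, in the sense of Theorem 3.1 below, with force $\rho g_F+g$, where

$$
\int_Bg\cdot\varphi=\int_BG:e(\varphi)-\langle\Psi'(z),JR(\varphi,0)\rangle\qquad(\varphi\in H_0^1(B)).\tag{2.4}
$$

Second, the body obeys

$$
\frac d{dt}\int\rho_Su_S\cdot\Phi=\int\rho_Sg_S\cdot\Phi-\langle\Psi'(z),JR(0,\Phi)\rangle\qquad(\Phi\in\mathcal R).\tag{2.5}
$$

Adding the two momentum balances gives

$$
\begin{aligned}
\Big[\int\rho u\cdot\varphi+\rho_Su_S\cdot\Phi\Big]_0^T
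={}&\int_0^T\!\!\int\Big(\rho u\cdot\partial_t\varphi+\rho u\otimes u:\nabla\varphi+p(\rho)\operatorname{div}\varphi-(e(u)-G):e(\varphi)\Big)\\
&+\int_0^T\!\!\int\Big(\rho g_F\cdot\varphi+\rho_S(u_S\cdot\partial_t\Phi+g_S\cdot\Phi)\Big)-\int_0^T\langle\Psi'(z),JR(\varphi,\Phi)\rangle.
\end{aligned}\tag{2.6}
$$

By mollification, this holds for all Lipschitz $\Phi:[0,T]\to\mathcal R$ and all Lipschitz $\varphi$ with compact support in $[0,T]\times B$.

Finally, let $\hat u$ be the extension of $u|_F$ by reflection. It equals $u$ in $F(t)$ and $(1-d/r)_+\,u(x-2d\nabla d)$ in $\Sigma(t)$. We define $\mathcal E$ and $W$ as before, with $(\rho,u)$ in place of $(\rho_F,u_F)$.

**Proposition 2.1.** *There are a time $T>0$, with the dependence stated in Theorem 1.3, and a constant $C$ with the following property. For every $\delta\in(0,\frac12]$ and all sufficiently small $\varepsilon$, the approximate problem has a solution on $[0,T]$ such that*

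$$
\mathcal E(t)\le C,\qquad|X(t)y-y|\le D/4\quad(y\in S_0),\tag{2.7}
$$

$$
\mathcal E(t)+\int_0^t\!\!\int_F|e(u)|^2+\alpha\int_0^t\!\!\int_\Gamma|z|^2\le\mathcal E_0+W(t)+C\delta,\tag{2.8}
$$

$$
\delta^{1/2}\|u\|_{L^2H^1}+\|\hat u\|_{L^2H^1}+\|e(u)-G\|_{L^2L^2}\le C,\tag{2.9}
$$

$$
\int_0^T\!\!\int_L\Lambda\Big(\frac{d_0}\delta+\varepsilon\Lambda\Big)\le C,\tag{2.10}
$$

$$
\sup_t\|\rho(t)\|_{L^{3/2}(\Sigma(t))}\le\delta^2.\tag{2.11}
$$

## 3. Fixed-domain results and auxiliary lemmas

We quote two results from the classical theory of compressible flow. Neither involves a moving body or a slip condition. We call a solution of the continuity equation *renormalized* if it satisfies (1.5) for all $b\in C^1([0,\infty))$ that are constant for large arguments.

The first result is due to Lions [16] and to Feireisl, Novotný and Petzeltová [11]. For the version with two forces see [20, Theorem 7.7], which is also recalled in [14, Section 2.3].

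**Theorem 3.1.** *Let $f,g\in L^\infty((0,T)\times B)$, $\rho_0\ge0$ and $E(\rho_0,q_0)<\infty$. There exist*
$$
0\le\rho\in C([0,T];L^1(B))\cap L^\infty L^\gamma(B),\qquad u\in L^2H_0^1(B),
$$
*with $\rho u$ weakly continuous into $L^{2\gamma/(\gamma+1)}(B)$ and $(\rho,\rho u)(0)=(\rho_0,q_0)$, such that:*

1. *the momentum equation in (1.1), with force $\rho f+g$, holds in $\mathcal D'((0,T)\times B)$;*
2. *$(\rho,u)$ is a renormalized solution of the continuity equation in $[0,T)\times\mathbb R^3$;*
3. *for every $t\in[0,T]$,*
$$
E(\rho,\rho u)(t)+\int_0^t\!\!\int_B|e(u)|^2\le E(\rho_0,q_0)+\int_0^t\!\!\int_B(\rho f+g)\cdot u.\tag{3.1}
$$

Inequality (3.1) is often stated for almost every $t$. It extends to every $t$ by weak continuity and lower semicontinuity.

The second result consists of the interior pressure estimate and the effective viscous flux identity [9, Chapters 5 and 6]. A bar denotes the weak limit of the corresponding sequence. Let $T_1$ be smooth and concave, with $T_1(\varrho)=\varrho$ for $\varrho\le1$ and $T_1(\varrho)=2$ for $\varrho\ge3$. Put $T_k(\varrho)=kT_1(\varrho/k)$.

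**Theorem 3.2.** *Let $(\rho_n,u_n)$ be renormalized distributional solutions of (1.1) in a bounded open cylinder, with $g_F$ bounded. Suppose that $\rho_n^\gamma+\rho_n|u_n|^2$ is bounded in $L^\infty L^1$ and that $u_n\rightharpoonup u$ in $L^2H^1$. Then $\rho_n$ is bounded in $L^{\gamma+\theta}_{\rm loc}$ for some $\theta>0$. Along a subsequence, almost everywhere,*
$$
\overline{p(\rho)T_k(\rho)}-\overline{p(\rho)}\;\overline{T_k(\rho)}=(2\mu+\lambda)\Big(\overline{T_k(\rho)\operatorname{div}u}-\overline{T_k(\rho)}\operatorname{div}u\Big).\tag{3.2}
$$

The next three lemmas are routine.

**Lemma 3.3.** *Let $a_n$ be bounded in $L^\infty L^q(B)$ with $q>6/5$, and let $a_n(t)\rightharpoonup a(t)$ for almost every $t$. If $v_n\rightharpoonup v$ in $L^2H_0^1(B)$, then $a_nv_n\rightharpoonup av$ in $L^1$.*

*Proof.* The compact embedding $L^q\subset H^{-1}$ gives $a_n\to a$ in $L^2H^{-1}$. The products are bounded in $L^2L^s$, where $1/s=1/q+1/6<1$. ∎

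**Lemma 3.4.** *A renormalized solution with $u\in L^2H^1$ satisfies (1.5) for every $b$ in (1.6) for which the terms are locally integrable.*

*Proof.* The singularity at zero is admitted by using $b(\cdot+\eta)$ and letting $\eta\to0$, since $\varrho b'(\varrho)\to0$ as $\varrho\to0$. Adding a multiple of the continuity equation admits every $b$ that is affine for large arguments.

For general $b$, let $b_k=b$ on $[0,k]$ and $b_k(\varrho)=\varrho\,b(k)/k$ beyond $k$. Note that $b^*=\varrho^2(b/\varrho)'$. Cutting off $(b/\varrho)'$ continuously on $[k,k+\eta]$ and letting $\eta\to0$ gives (1.5) for $b_k$, with $b_k^*=b^*\mathbf 1_{[0,k]}$. Choose $k_j\ge j$ with
$$
|b(k_j)|/k_j\le1+\inf_{\varrho\ge j}|b(\varrho)|/\varrho.
$$
Then $|b_{k_j}|\le|b|+\varrho$, and dominated convergence applies. ∎

**Lemma 3.5.** *Uniformly over rigid maps $X$ that move no point of $S_0$ by more than $D/4$,*
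$$
\|\hat v\|_{H_0^1(B)}\le C\|v\|_{H^1(F)}\le C\big(\|e(v)\|_{L^2(F)}+\|v\|_{L^2(\partial S)}\big).
$$

*Proof.* The first inequality holds because the reflection is a $C^1$ diffeomorphism of two disjoint collars of fixed shape.

For the second, fix $X$. The trace-free Korn inequality [4] states that $\|v\|_{H^1(F)}\le C(\|e(v)\|_{L^2(F)}+\|v\|_{L^2(F)})$. Its kernel consists of fields that are polynomial on each component of $F$. By Rellich's theorem, it suffices to show that $e(v)=0$ and $v|_{\partial S}=0$ imply $v=0$. As $\Omega$ is connected, each component of $F$ borders a component of $\partial S$. The corresponding polynomial vanishes on this closed surface. By (2.1) it vanishes in the enclosed region, hence identically.

For $X'$ near $X$, take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline S$. The map $x\mapsto x+\zeta(x)(X'X^{-1}x-x)$ carries $F$ onto $F'$ and is $C^1$-close to the identity. The constant is therefore locally uniform, and the set of positions is compact. ∎

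The last lemma explains the choice of $K$: up to a small error, the delayed force is dissipative.

**Lemma 3.6.** *If $w\in L^2H^1(N)$ and $z=Kw$, then for every $t$,*
$$
\int_0^t\langle\Psi'(z),Jw\rangle\ge\int_0^t\langle\Psi'(z),z\rangle-C\varepsilon\int_0^t\|w\|_{H^1(N)}^2.
$$

*Proof.* Put $v=Jw$, and let $\zeta$ solve $\varepsilon\zeta'+\zeta=v$ in $\mathcal H$ with $\zeta(0)=0$. Then
$$
\int_0^t\langle\Psi'(\zeta),v-\zeta\rangle=\varepsilon\Psi(\zeta(t))\ge0.
$$
The function $\zeta$ is given by (2.2) with lower limit $0$ instead of $\tau$. In $L^2(0,t;\mathcal H)$ we thus have $\|z\|,\|\zeta\|\le\|v\|$ and $\|z-\zeta\|\le\varepsilon^2\|v\|$. Since $\Psi'$ is $C/\varepsilon$-Lipschitz and $\Psi'(0)=0$, replacing $\zeta$ by $z$ changes the integral by at most $C\varepsilon\|v\|^2$. ∎

## 4. Existence proof of the approximate solutions

*Proof of Proposition 2.1.*

**Step 1: Construction.** Suppose the solution is known on $[0,j\tau]$. By (2.2), $z$ and $KY$ are then known on $[j\tau,(j+1)\tau]$. They are bounded there, and $KY$ is Lipschitz in space.

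Equation (2.5) is the Newton–Euler system with a force and a torque that are bounded, measurable in $t$ and continuous in $(h,O)$. For the term containing $g_S$, continuity holds because $\rho_{S_0}\circ X^{-1}$ depends continuously on $X$ in $L^1$. Carathéodory's theorem and the balance of kinetic energy give $X$ on the whole step.

Now $g$ is known. It is bounded, because $G$ is Lipschitz in space and $J$ is a mollifier. Theorem 3.1 continues $(\rho,u)$ over the step and leaves finite energy at its end. We repeat this up to time $1$. The construction makes sense for every position of the body.

**Step 2: Energy estimate.** Sum (3.1) over the steps and add the kinetic energy balance of (2.5). This gives

$$
\mathcal E(t)+\int_0^t\!\!\int(e(u)-G):e(u)+\int_0^t\langle\Psi'(z),Jw\rangle\le\mathcal E_0+W(t).\tag{4.1}
$$

Use the norm and scalar product of $L^2((0,t)\times\mathbb R^3)$. Since $\|KY\|\le\|Y\|$ and $\chi^2+(1-\chi)^2\le1$,

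$$
\|Y\|^2-(KY,\chi Y)\ge A:=\tfrac12\|KY-\chi Y\|^2+\tfrac12\|(1-\chi)Y\|^2.
$$

The viscous term in (4.1) is therefore at least $\|\mathbf 1_Fe(u)\|^2+\delta\|Y\|^2+\frac12A$. By (2.1) and Poincaré's inequality in $B$, we have $\|w\|_{H^1(N)}^2\le C(\int|e(u)|^2+\mathcal E)$. Lemma 3.6 now yields

$$
\begin{aligned}
\mathcal E(t)+\|\mathbf 1_Fe(u)\|^2+\delta\|Y\|^2+\tfrac12A+\int_0^t\langle\Psi'(z),z\rangle\qquad\\
\le\mathcal E_0+W(t)+C\varepsilon\Big(\|e(u)\|^2+\int_0^t\mathcal E\Big).
\end{aligned}\tag{4.2}
$$

If $C\varepsilon\le\delta/2$, the term $C\varepsilon\|e(u)\|^2$ is absorbed on the left. Let $M$ be the conserved total mass, and let $g_*$ bound $|g_F|$ and $|g_S|$. Then $|W'|\le g_*\sqrt{2M\mathcal E}\le\mathcal E+Mg_*^2/2$. Gronwall's lemma gives
$$
\mathcal E\le\mathcal E_*:=e^2(\mathcal E_0+Mg_*^2)\qquad\text{on }[0,1].
$$

On $S(t)$ we have $|u_S|\le c_S\mathcal E^{1/2}$, where $c_S$ depends only on $\rho_{S_0}$. Hence (2.7) holds with
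$$
T=\min\Big\{1,\frac{D}{4c_S(\mathcal E_*+1)^{1/2}}\Big\}.
$$

All terms on the left of (4.2) are now bounded, and its last term is $O(\varepsilon/\delta)$. By (2.3),
$$
\langle\Psi'(z),z\rangle=\alpha\int_\Gamma|z|^2+\int_L\Lambda\Big(\frac{d_0}\delta+\varepsilon\Lambda\Big).
$$
This proves (2.8), (2.10) and the first bound in (2.9).

**Step 3: Bounds on the stress and the fluid velocity.** The bound on $A$ gives

$$
\|(1-\chi)Y\|+\|Y-KY\|\le C.\tag{4.3}
$$

Consequently
$$
Y-G^\flat=(1-\chi)Y+\chi(Y-KY)+\delta\chi KY
$$
is bounded in $L^2L^2$, and so is $e(u)-G$.

Next put $v=u^\flat-Ku^\flat$, which is supported in a fixed ball. Since
$$
e(v)=(I-K)(\mathbf 1_Fe(u))^\flat+(Y-KY),
$$
(2.1) and (4.3) bound $v$ in $L^2H^1$. On $\partial S_0$ we have $u^\flat=v+z+Ku_S^\flat$, so $u^\flat$ is bounded in $L^2L^2(\partial S_0)$. Lemma 3.5 completes the proof of (2.9).

**Step 4: The gas stays out of the solid.** Fix $\delta$ and let $\varepsilon\to0$ along any sequence. For a subsequence,

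- $X_\varepsilon\to X$ uniformly, and the rigid velocities converge weakly-$*$;
- $u_\varepsilon\rightharpoonup u$ in $L^2H_0^1(B)$;
- $\rho_\varepsilon\to\rho$ in $C_{\rm weak}([0,T];L^\gamma)$, by the continuity equation.

By Lemma 3.3, $(\rho,u)$ solves the continuity equation. Also $z_\varepsilon\rightharpoonup w=R(u,u_S)$ in $L^2L^2(L)$. Since $\varepsilon\Lambda_\varepsilon\to0$ in $L^2$ by (2.10), convexity gives $|w\cdot\nu_0|\le d_0/\delta$ in $L$.

Test the continuity equation with the Lipschitz function $\xi=\min\{d_+,r\}$. On the layer $\{0<d<r\}$, the quantity $(\partial_t+u\cdot\nabla)\xi$ is $w\cdot\nu_0$ in reference coordinates. Elsewhere it is zero. As $\rho_{F_0}\xi(0)=0$,
$$
\int\rho\xi(t)\le\frac1\delta\int_0^t\!\!\int\rho\xi.
$$
Thus $\rho=0$ in $\Sigma(t)$.

The indicators of $\Sigma_\varepsilon(t)\cap B$ converge in $C([0,T];L^{\gamma'})$. Therefore $\sup_t\int_{\Sigma_\varepsilon(t)}\rho_\varepsilon\to0$. Interpolation with $L^\gamma$, where $\gamma>3/2$, proves (2.11) for all small $\varepsilon$. ∎

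## 5. Proof of the main result

*Proof of Theorem 1.3.*

**Step 0: Choice of the sequence and motion of the body.** Take $\delta_n\to0$ and solutions from Proposition 2.1, indexed by $n$. We pass to subsequences without comment. Then $X_n\to X$ uniformly, $(h_n',\omega_n)\rightharpoonup^*(h',\omega)$ in $L^\infty$, and $\rho_{S,n}\to\rho_S$ in $C([0,T];L^1)$. By (2.7),
$$
\operatorname{dist}(S(t),\partial\Omega)\ge3D/4>3\sigma/2.
$$

Moreover, $\hat u_n\rightharpoonup u$ in $L^2H_0^1(B)$ and $\rho_n\to\rho$ in $C_{\rm weak}([0,T];L^\gamma)$. By (2.11), $\rho=0$ in $\Sigma(t)$. We shall show that $(X,\rho,u)$ is a weak solution.

Let $Q=(0,T)\times B$, and let $Q_F$ and $Q_\Sigma$ be its open parts where $d<0$ and $d>0$. On a compact subset of $Q_F$ we have $g_n=0$ and $u_n=\hat u_n$ for large $n$. There the approximations solve (1.1), and Theorem 3.2 applies.

**Step 1: Recovery of the continuity equation.** Put $m_n=\rho_nu_n$ and $v_n=u_n-\hat u_n$. The energy bounds $m_n$ in $L^\infty L^{2\gamma/(\gamma+1)}$. The field $v_n$ is supported in $\overline{\Sigma_n}$, and (2.9) and (2.11) give

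$$
\|v_n\|_{L^2H^1}\le C\delta_n^{-1/2},\qquad\sup_t\Big(\|\sqrt{\rho_n}\|_{L^3(\Sigma_n)}+\|m_n\|_{L^{6/5}(\Sigma_n)}\Big)\le C\delta_n.\tag{5.1}
$$

Hence $\rho_nv_n$ and $m_n\otimes v_n$ tend to zero in $L^1(Q)$. Lemma 3.3 gives $m_n\rightharpoonup\rho u$, and the continuity equation follows.

On cylinders compactly contained in $Q_F$, the momentum equation bounds $\partial_tm_n$ in $L^2H^{-3}$. In the solid, (5.1) applies. A diagonal argument and Lemma 3.3, with $2\gamma/(\gamma+1)>6/5$, therefore give

$$
m_n(t)\rightharpoonup(\rho u)(t)\ \text{ for a.e. }t,\qquad m_n\otimes u_n\rightharpoonup\rho u\otimes u\ \text{ in }L^1(Q).\tag{5.2}
$$

**Step 2: Recovery of the stress and the boundary conditions.** We first claim that

$$
e(u_n)-G_n\rightharpoonup\mathbf 1_Fe(u)\quad\text{in }L^2(Q).\tag{5.3}
$$

The sequence is bounded, and its limit in $Q_F$ is clear. For a matrix field $A\in C_c^\infty(Q_\Sigma)$ and large $n$, we have $\chi_n=1$ on the support of $A^\flat$, so
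$$
\int_Q(e(u_n)-G_n):A=\big(Y_n,\ A^\flat-(1-\delta_n)K^*A^\flat\big).
$$
The fields $A^\flat$ are uniformly Lipschitz in time and space. The right side is thus $O(\delta_n^{-1/2}(\delta_n+\varepsilon_n))$, which proves (5.3).

For the boundary terms we use the trace inequality
$$
\|f\|_{L^2(\Gamma)}^2\le C\|f\|_{L^2(L)}\|f\|_{H^1(L)}.
$$
On $\Gamma$ we have $w_n=R_n(\hat u_n,u_{S,n})$, which converges weakly in $L^2L^2(\Gamma)$ to $w=R(u,u_S)$. The trace inequality gives $\|Jw_n-w_n\|_{L^2L^2(\Gamma)}^2\le C\tau_n/\delta_n\to0$. The adjoint of the time convolution in (2.2) tends strongly to the identity. Hence

$$
z_n\rightharpoonup w\quad\text{in }L^2L^2(\Gamma).\tag{5.4}
$$

The function $\varepsilon_n\Lambda_n$ has trace $|z_n\cdot\nu_0|$. It is $O(\varepsilon_n^{1/2})$ in $L^2L^2(L)$ and $O(1/\delta_n)$ in $L^2H^1(L)$. Therefore
$$
\|z_n\cdot\nu_0\|_{L^2L^2(\Gamma)}^2\le C\varepsilon_n^{1/2}/\delta_n\to0,
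$$
and so $[u,u_S]\cdot\nu=0$.

**Step 3: Renormalization and strong convergence of the density.** Define
$$
\ell_k(\varrho)=-\varrho\int_\varrho^\infty T_k(s)s^{-2}\,ds.
$$
This function is bounded, satisfies $\ell_k^*=T_k$, and equals $\varrho\log\varrho-c_k\varrho$ on $[0,k]$ for a constant $c_k$.

For $b=T_k$ or $b=\ell_k$, we have $|b|+|b^*|\le C_k\min\{1,\sqrt\varrho\}$. By (5.1), replacing $u_n$ by $\hat u_n$ in the renormalized equation causes an error that tends to zero in $L^2H^{-1}$. Thus $b(\rho_n)$ converges in $C_{\rm weak}([0,T];L^2)$, and Lemma 3.3 gives

$$
\partial_t\overline{b(\rho)}+\operatorname{div}\big(\overline{b(\rho)}\,u\big)+\overline{b^*(\rho)\operatorname{div}u}=0\tag{5.5}
$$

in $[0,T)\times\mathbb R^3$, with datum $b(\rho_{F_0})$. In this step, bars involving $u$ refer to $\hat u_n$.

Write $\theta_k=\overline{T_k(\rho)}$, and let $\Theta_k$ be the weak limit of $|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}$. The left side of (3.2) is the weak limit of
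$$
(p(\rho_n)-p(\rho))(T_k(\rho_n)-T_k(\rho)),
$$
plus $(\overline{p(\rho)}-p(\rho))(T_k(\rho)-\theta_k)$. The first term is at least $a\Theta_k$. The second is nonnegative, as $p$ is convex and $T_k$ is concave. Hence

$$
0\le a\Theta_k\le(2\mu+\lambda)\big(\overline{T_k(\rho)\operatorname{div}u}-\theta_k\operatorname{div}u\big)\tag{5.6}
$$

in $Q_F$. In $Q_\Sigma$ both sides vanish. Integrating, we get
$$
\int_Q\Theta_k\le C\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^2}\le C\Big(\int_Q\Theta_k\Big)^{1/(\gamma+1)}.
$$
Thus, uniformly in $k$,

$$
\|\theta_k-T_k(\rho)\|_{L^{\gamma+1}}\le\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}}\le C.\tag{5.7}
$$

Both $\theta_k$ and $T_k(\rho)$ tend to $\rho$ in $L^1(Q)$, by the $L^\gamma$ bound. Interpolation gives $\theta_k-T_k(\rho)\to0$ in $L^2(Q)$.

Let $b\in C^1([0,\infty))$ be constant on $[M_b,\infty)$. Since $\theta_k$ is bounded, the DiPerna–Lions commutator lemma [6] applies to (5.5) for $T_k$ and yields
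$$
\partial_tb(\theta_k)+\operatorname{div}(b(\theta_k)u)+b^*(\theta_k)\operatorname{div}u=-b'(\theta_k)\,\overline{T_k^*(\rho)\operatorname{div}u},
$$
with datum $b(T_k(\rho_{F_0}))$. The $L^1$ norm of the right side is at most
$$
C\limsup_n\|T_k^*(\rho_n)\|_{L^2(\{\theta_k\le M_b\})}.
$$
Now $|T_k^*(\varrho)|\le T_k(\varrho)\mathbf 1_{\varrho>k}$. So $T_k^*(\rho_n)$ is $O(k^{1-\gamma})$ in $L^1$, while (5.7) bounds it asymptotically in $L^{\gamma+1}(\{\theta_k\le M_b\})$. By interpolation, the right side tends to zero as $k\to\infty$. Hence $(\rho,u)$ is renormalized, and Lemma 3.4 gives (1.5).

Finally, subtract (1.5) for $\ell_k$ from (5.5) and integrate. By (5.6), for almost every $t$,
$$
\int\big(\overline{\ell_k(\rho)}-\ell_k(\rho)\big)(t)\le\int_0^t\!\!\int(T_k(\rho)-\theta_k)\operatorname{div}u.
$$
The right side tends to zero as $k\to\infty$, uniformly in $t$. The terms $c_k\varrho$ cancel on the left, and the $L^\gamma$ bound controls the tails. We obtain $\int_Q\overline{\rho\log\rho}\le\int_Q\rho\log\rho$, so strict convexity gives $\rho_n\to\rho$ in $L^1(Q)$. Together with Theorem 3.2, this yields

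$$
p(\rho_n)\to p(\rho)\quad\text{in }L^1_{\rm loc}(Q_F).\tag{5.8}
$$

**Step 4: Recovery of the momentum equation.** Let $\psi$ be Lipschitz on $[0,T]\times N$ and zero where $|d_0|\ge r$. Denote by $P_n\psi$ the field equal to $\psi$ near $\partial\Omega$, to $O_n\psi\circ X_n^{-1}$ near $\partial S_n(t)$, and to zero elsewhere. Define $P\psi$ likewise from $X$. Then $R_n(P_n\psi,0)=\psi$, and near the body

$$
\partial_tP_n\psi=P_n\partial_t\psi+\omega_n\times P_n\psi-(u_{S,n}\cdot\nabla)P_n\psi.\tag{5.9}
$$

*Step 4.1: The feedback term.* Suppose that $\psi\cdot\nu_0=0$ on $\Gamma$. Then $|J\psi\cdot\nu_0|\le C_\psi(d_0+\tau_n)$ in $L$. By (2.10),
$$
\int_0^T\!\!\int_L\Lambda_n(d_0+\tau_n)\le C\big(\delta_n+\tau_n\varepsilon_n^{-1/2}\big)\to0.
$$
With (2.3) and (5.4), this gives

$$
\int_0^T\langle\Psi_n'(z_n),J\psi\rangle\to\alpha\int_0^T\!\!\int_\Gamma w\cdot\psi.\tag{5.10}
$$

*Step 4.2: The pressure near the boundary.* Fix a Lipschitz cutoff $\zeta$ that equals $1$ on $[-r/2,r/2]$ and is supported in $[-r,r]$. For $0<s<r/2$ put
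$$
\psi=\max\{-s,\min\{d_0,s\}\}\,\zeta(d_0)\,\nu_0.
$$
This field vanishes on $\Gamma$. By (5.9),
$$
|P_n\psi|\le Cs,\qquad\operatorname{div}P_n\psi=\mathbf 1_{\{|d_n|<s\}}+O(s),\qquad|\nabla_{t,x}P_n\psi|\le C\big(\mathbf 1_{\{|d_n|<s\}}+s\big).
$$
Use $(P_n\psi,0)$ in (2.6). The feedback term tends to zero by (5.10), and therefore
$$
\begin{aligned}
\eta(s)&:=\limsup_n\iint_{\{|d_n|<s\}}p(\rho_n)\\
&\le Cs+C\limsup_n\iint_{\{|d_n|<s\}}\big(|m_n|+|m_n\otimes u_n|+|e(u_n)-G_n|\big).
\end{aligned}
$$
The last integrand is equi-integrable by (5.2) and (5.3), and the strip has measure $O(s)$. Hence

$$
\eta(s)\to0\quad\text{as }s\to0.\tag{5.11}
$$

*Step 4.3: Passage to the limit.* We use the following test functions, which are constructed at the end of the section.

**Proposition 5.1.** *Let $(\phi_F,\phi_S)$ be admissible for $X$, and let $0<s<r/2$. There are Lipschitz fields $\varphi_n,\varphi$, compactly supported in $[0,T]\times B$ and zero at $t=T$, and a Lipschitz field $\psi$ on $[0,T]\times N$, such that for large $n$:*

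1. *$\varphi=\phi_F$ in $F(t)$, $\varphi_n(0)=\varphi(0)$, and $(\varphi_n,\nabla\varphi_n)\to(\varphi,\nabla\varphi)$ boundedly and in measure;*
2. *$\int_Qm_n\cdot\partial_t\varphi_n\to\int_Q\rho u\cdot\partial_t\varphi$;*
3. *$R_n(\varphi_n,\phi_S)=\psi$ on $N\cap\{d_0>-r/4\}$, and $\psi=R(\phi_F,\phi_S)$ on $\Gamma$;*
4. *$|\operatorname{div}\varphi_n|\le C$ independently of $n$ and $s$, and $\operatorname{div}\varphi_n=0$ where $d_n>s$.*

Insert $(\varphi_n,\phi_S)$ in (2.6). By properties 1–3, Step 0, (5.2), (5.3) and (5.10), every term except the pressure converges to its counterpart in (1.7). These limits do not depend on $s$.

On $\{d\le-s/2\}$ the pressure term converges by (5.8), since the $L^\infty L^1$ bound controls times near $0$ and $T$. By property 4, the remainder is at most $C\iint_{\{|d_n|<s\}}p(\rho_n)$ for large $n$. The two sides of (1.7) therefore differ by at most
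$$
C\eta(s)+C\iint_{\{-s/2<d<0\}}p(\rho).
$$
Letting $s\to0$ and using (5.11) proves (1.7).

**Step 5: Recovery of the energy inequality.** Integrate (2.8) against a nonnegative test function of time. The work $W_n$ converges to $W$ by Steps 0 and 1. On the left we use weak lower semicontinuity, together with

- $(\rho_n,m_n)(t)\rightharpoonup(\rho,\rho u)(t)$ for almost every $t$;
- $(h_n',O_n^\top\omega_n)\rightharpoonup^*(h',O^\top\omega)$;
- $\mathbf 1_{F_n}e(\hat u_n)\rightharpoonup\mathbf 1_Fe(u)$, and (5.4).

This gives (1.8) for almost every $t$, and in particular $\rho|u|^2\in L^\infty L^1$. Thus $(X,\rho,u)$ satisfies Definition 1.1. ∎

*Proof of Proposition 5.1.* Extend $\phi_F$ to a Lipschitz field on $[0,T]\times\mathbb R^3$ that vanishes at $t=T$. Let $\kappa$ equal $1$ on $[-r/2,0]$, vanish outside $(-r,s)$, and be affine on the two remaining intervals. Put
$$
\psi=\kappa(d_0)\,R(\phi_F,\phi_S).
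$$
Admissibility gives $|R(\phi_F,\phi_S)\cdot\nu_0|\le C|d_0|$. Hence $|\operatorname{div}\psi|\le C$ independently of $s$.

Define $\varphi'$ to be $\phi_F-P\psi$ in $F(t)$, $\phi_S$ in $S(t)$, and zero outside $\Omega$. It equals $\phi_S$ within distance $r/2$ of the body and vanishes within distance $r/2$ of $\partial\Omega$. It is therefore Lipschitz, and it does not depend on $s$. Set
$$
\varphi_n=\varphi'+P_n\psi,\qquad\varphi=\varphi'+P\psi.
$$
Since $X_n\to X$ uniformly, properties 3 and 4 hold for large $n$. Property 1 follows from the continuity of rigid motions on $L^1$.

By (5.9), $\partial_t\varphi_n$ is affine in $(h_n',\omega_n)$, with coefficients $c_n$ that converge boundedly and in measure to some $c$. By (5.2),
$$
\int_Bm_n\cdot c_n\to\int_B\rho u\cdot c\quad\text{strongly in }L^1(0,T).
$$
Pairing this with the weak-$*$ convergence of $(h_n',\omega_n)$ proves property 2. ∎
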